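\documentclass[10pt, a4paper]{amsart}

\usepackage[unicode]{hyperref}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{remark}[dummy]{Remark}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\EE{\mathcal E}
\def\OO{\mathcal O}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}

\title{Small hosts for phantom categories}
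\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\AA$ be a smooth and proper DG category whose diagonal is decomposable in $K$-theory,
let $d$ be its diagonal dimension and $r$ the rank of $K_0(\AA)$.
We embed $\AA$ into a category with a full exceptional collection of length at most $8(d+1)+2r$,
which is optimal up to a constant factor, and into the derived category of a smooth projective
rational variety of dimension $O((d+1)^3)$ with a full exceptional collection of line bundles.
In particular $40$ exceptional objects suffice for any universal phantom on a surface,
and all surfaces with $CH_0 = \Z$ and $H_1 = 0$ have such rational hosts of bounded dimension.

\medskip

Keywords: exceptional collection, phantom category, diagonal dimension, gluing
\end{abstract}

\maketitle

\section{Introduction}

Admissible subcategories of derived categories of smooth projective varieties are not always
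visible to additive invariants. This was discovered on surfaces of general type with $p_g = q = 0$.
Exceptional collections of maximal length were found on the classical Godeaux surface by
B\"ohning, Graf von Bothmer and Sosna \cite{BBS}, on Burniat surfaces by Alexeev and Orlov \cite{AO},
and on the Beauville surface by Galkin and Shinder \cite{GS}.
Their orthogonal complements are \emph{quasi-phantoms}: they have no Hochschild homology and
a finite Grothendieck group. \emph{Phantoms}, whose Grothendieck group vanishes as well,
were then obtained on Barlow surfaces \cite{BBKS} and on products of surfaces \cite{GO}.

At first these categories seemed to be tied to varieties that are far from rational.
However Krah \cite{Kr} found a phantom on a rational surface, and Efimov \cite{Ef} showed that
a smooth and proper DG category embeds into a category with a full exceptional collection
as soon as the $K$-theory class of its diagonal is a sum of external products.
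By a theorem of Orlov \cite{Or16} it then embeds into the derived category of a rational variety
with a full exceptional collection. We call such an ambient category, or variety, a \emph{host}.

It is natural to ask how large a host has to be. The constructions just mentioned depend on a presentation
of the category, and the dimension of Orlov's variety grows with the size of the presentation.
On the other hand some phantoms have very small hosts.
Liu and Shen \cite{LS} constructed phantoms in categories generated by three exceptional objects,
and they report that Kuznetsov has found a host of the same length for Krah's phantom.

In this paper we answer the question for all categories that have a host.
The answer involves the rank $r$ of the Grothendieck group and the diagonal dimension $d$
of Ballard and Favero \cite{BF}; the latter is at most $2n$ for any admissible subcategory on a variety of dimension $n$.
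Let $\lambda$ be the least length of a full exceptional collection in a host, and let $\delta$
be the least dimension of a host that is a smooth projective rational variety with a full exceptional collection
of line bundles. We prove in Theorem \ref{main} that
\[
\max(d+1,\, r) \;\le\; \lambda \;\le\; 8(d+1) + 2r,
\qquad
d/2 \;\le\; \delta \;\le\; C (d+1)^3,
\]
where $C$ is an absolute constant. Thus $\lambda$ is determined up to a factor of ten,
and $\delta$ is bounded on a class of categories exactly when $d$ is.

It follows that any universal phantom on a variety of dimension $n$, and indeed any finite orthogonal sum of them,
has a host of length at most $16n+8$ (Corollary \ref{phantoms}).
For a surface with $CH_0 = \Z$ the only obstruction to having a host is the group $H_1$, and when it vanishes
there is a rational host whose dimension is bounded independently of the surface (Theorem \ref{surfaces}).
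This applies for instance to the unbounded family of all Dolgachev surfaces.

The proof has two independent parts. In Section 2 we show that the gluing of derived categories of two suitable
varieties along an \emph{arbitrary} kernel is realized in dimension linear in the dimensions of the two
varieties (Proposition \ref{gluing}). We follow Orlov's method \cite{Or16}, and the new point is to remove the dependence
on the rank and on the cohomological amplitude of the kernel.
In Section 3 we obtain a host by a bounded number of gluings.
Here we use a criterion for equality in $K_0$ recorded by Thomason \cite{Th}, and a construction in the spirit of Mather's
mapping torus trick \cite{Ma} which turns a retract into an admissible subcategory (Proposition \ref{retract}).
The analogy with Wall's finiteness obstruction that underlies this part is due to Efimov, although we do not use his results.

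We obtain no control over the orthogonal complement in the host. For this reason our results
do not decide whether a variety with a full exceptional collection is rationally connected,
as conjectured in \cite[Conjecture 1.10]{SI}; see \cite{LZ} for collections of line bundles on surfaces.
We also do not know whether the cubic bound for $\delta$ can be replaced by a linear one.

\section{Gluing and its geometric realization}

\subsection{Generalities on gluing}

We work over $\C$. By a \emph{category} we mean a smooth, proper, pretriangulated and idempotent complete DG category,
considered up to quasi-equivalence, and $\Hom$ denotes the complex of morphisms.
By a \emph{functor} we mean a quasi-functor.
Functors from $\AA$ to $\BB$ form a triangulated category
$\Fun(\AA,\BB) = \Perf(\AA^{op} \otimes \BB)$; see \cite{To} and \cite{Or16}.
Every functor has both adjoints, so the image of a fully faithful functor is admissible.
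We call such a functor an \emph{embedding}.

Let $N(c_1,c_2)$ be a DG bimodule, contravariant in $c_1 \in \CC_1$ and covariant in $c_2 \in \CC_2$.
We say that $N$ is \emph{finite} if all its values have finite-dimensional total cohomology.
If $\CC_i = D^b(Y_i)$ for smooth projective varieties $Y_i$, then any finite bimodule is quasi-isomorphic to
\begin{equation}\label{NM}
N_M(c_1,c_2) = R\Gamma(Y_1 \times Y_2, (c_1^\vee \boxtimes c_2) \otimes M)
\end{equation}
for a kernel $M \in D^b(Y_1 \times Y_2)$ \cite{To}.

The \emph{gluing} $\Gl(\CC_1,\CC_2;N)$ has as objects the triples $(c_1,c_2,\mu)$, where $\mu \in N(c_1,c_2)$
is closed of degree zero. The complex of morphisms from $(c_1,c_2,\mu)$ to $(c_1',c_2',\mu')$
is the cone, shifted by $[-1]$, of the map
\begin{equation}\label{homGl}
\Hom(c_1,c_1') \oplus \Hom(c_2,c_2') \to N(c_1,c_2'), \qquad (x,y) \mapsto y\mu - \mu' x.
\end{equation}
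We need the following standard facts (\cite{KL}, Section 4 and \cite{Or16}, Section 3).
If $N$ is finite, then the gluing is a category in our sense, and it has a semiorthogonal decomposition
with components $\CC_1$ and $\CC_2$. It does not change when $N$ is shifted or replaced by a quasi-isomorphic bimodule.
Conversely, if $j_1: \CC_1 \to \CC$ and $j_2: \CC_2 \to \CC$ are embeddings such that
\begin{equation}\label{recognition}
\Hom(j_2 c_2, j_1 c_1) \cong 0, \qquad \Hom(j_1 c_1, j_2 c_2) \cong N(c_1,c_2)
\end{equation}
as bimodules, then $(c_1,c_2,\mu) \mapsto \Cone(\mu)$ is an embedding of $\Gl(\CC_1,\CC_2;N)$ into $\CC$.

\medskip

We say that $K \in \Fun(\AA,\AA)$ \emph{factors through} $\CC$ if $K \cong \Psi \Phi$ for some functors
$\Phi: \AA \to \CC$ and $\Psi: \CC \to \AA$. In this case $K$ also factors through any category into which $\CC$ embeds,
since an adjoint of an embedding is its left inverse.

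\begin{lemma}\label{cones}
Let $f: K_1 \to K_2$ be a morphism in $\Fun(\AA,\AA)$, and assume that $K_i$ factors through $\CC_i$.
Then $\Cone(f)$ factors through $\Gl(\CC_1,\CC_2;N)$ for a finite bimodule $N$.
\end{lemma}
\begin{proof}
Write $K_i = \Psi_i \Phi_i$ and put $N(c_1,c_2) = \Hom_\AA(\Psi_1 c_1, \Psi_2 c_2)$.
The gluing is then the homotopy fibre product $\CC_1 \times_\AA \mathrm{Mor}(\AA) \times_\AA \CC_2$,
where $\mathrm{Mor}(\AA)$ is the category of arrows in $\AA$. Hence we have functors
\[
\Phi(a) = (\Phi_1 a, \Phi_2 a, f_a), \qquad \Psi(c_1,c_2,\mu) = \Cone(\mu: \Psi_1 c_1 \to \Psi_2 c_2),
\]
and $\Psi\Phi \cong \Cone(f)$.
\end{proof}

By a \emph{tower} we mean an iterated projectivization of vector bundles over a finite, possibly empty, product of surfaces,
each of which is a blow-up of $\P^2$ in distinct points. A product of towers is a tower.
Any tower $Y$ is smooth, projective and rational, and $H^*(Y,\OO_Y) = \C$.
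It has a full exceptional collection of line bundles: a blow-up of $\P^2$ has the collection
$\OO, \OO(E_1), \dots, \OO(E_s), \OO(H), \OO(2H)$, and the property passes to products and to projective bundles \cite{Or92}.

\subsection{Kernels of bounded amplitude}

We first replace a complex by a vector bundle whose rank does not depend on the ranks of the terms of the complex.

\begin{lemma}\label{bundle}
Let $B$ be a smooth projective variety of dimension $b$, and let $F^\bullet$ be a complex of vector bundles on $B$
concentrated in degrees $0,\dots,k$. Let $p: B \times \P^{k+1} \to B$ be the projection.
There is a vector bundle $\EE$ of rank $b+k+1$ on $B \times \P^{k+1}$ with $Rp_* \EE \cong F^\bullet$.
\end{lemma}
\begin{proof}
Let $V = H^0(\P^{k+1},\OO(1))$. Consider the exact Koszul complex on $\P^{k+1}$ with terms
$\Lambda^j V \otimes \OO(-j)$ in degrees $-j$, $0 \le j \le k+2$, and let $T^\bullet$ be its external product with $F^\bullet$:
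\[
T^m = \bigoplus_{j \ge 0} F^{m+j} \boxtimes (\Lambda^j V \otimes \OO(-j)).
\]
This is a bounded exact complex of vector bundles. Therefore $\EE_0 = \ker(T^0 \to T^1)$ is locally free
and is quasi-isomorphic to $T^0 \to T^1 \to \cdots$.
The latter complex contains $p^* F^\bullet$ as the subcomplex with $j = 0$. In the quotient
only $1 \le j \le k$ occur, and $Rp_*$ kills these terms. Thus $Rp_* \EE_0 \cong F^\bullet$.

The bundle $\EE_0$ is a quotient of $T^{-1}$, in which only $j \le k+1$ occur.
Put $L = A^{-1} \boxtimes \OO(-k-1)$ for a sufficiently ample line bundle $A$ on $B$.
Then $\EE_0 \otimes L^{-1}$ is globally generated and $Rp_* L = 0$.

If $\rk \EE_0 < b+k+1$, we add copies of $L$. If $\rk \EE_0 > b+k+1 = \dim (B \times \P^{k+1})$, then by Serre's
classical argument a general section of $\EE_0 \otimes L^{-1}$ has no zeros. The quotient $\EE_0/L$ is
a vector bundle with the same direct image, and it is still globally generated after twisting by $L^{-1}$.
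We repeat this until the rank equals $b+k+1$.
\end{proof}

\begin{lemma}\label{short}
Let $Y_1$, $Y_2$ be towers and $b = \dim Y_1 + \dim Y_2$. Let $M$ be a complex of vector bundles on $Y_1 \times Y_2$
concentrated in degrees $0,\dots,k$, where $k \ge 1$.
There is a tower $Y$ of dimension $2(b+k)+1$ and embeddings $j_i: D^b(Y_i) \to D^b(Y)$
which take line bundles to line bundles and satisfy (\ref{recognition}) with $N = N_M$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{bundle} to $B = Y_1 \times Y_2$ and $M$. Let $\pi: Y \to B \times \P^{k+1}$
be the projective bundle of rank one quotients of $\EE$. It has dimension $2(b+k+1)-1$, and since $\rk \EE \ge 2$ we have
\[
R\pi_* \OO_\pi(-1) = 0, \qquad R\pi_* \OO_Y = \OO, \qquad R\pi_* \OO_\pi(1) = \EE.
\]
Let $q_i: Y \to Y_i$ be the projections and put $j_1 = q_1^*$, $j_2 = q_2^*(-) \otimes \OO_\pi(1)$.
Both functors are fully faithful, because $Rq_{i*} \OO_Y = \OO_{Y_i}$.
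The two conditions (\ref{recognition}) follow from the projection formula and the isomorphism $Rp_* \EE \cong M$.
\end{proof}

\subsection{Arbitrary kernels}

The dimension in Lemma \ref{short} still grows with the length of the kernel.
To avoid this we cut the kernel into short pieces, move all of them to the same degrees,
and let an exceptional object of large amplitude put them together again.

\begin{lemma}\label{folding}
Let $B$ be a smooth projective variety of dimension $b$ and $M \in D^b(B)$.
There exist a tower $W$ of dimension $11$, an exceptional object $T \in D^b(W)$, and a complex $M'$ of vector bundles
on $B \times W$ concentrated in degrees $-b-1,\dots,0$, such that
\[
Rp_* (M' \otimes (\OO_B \boxtimes T^\vee)) \cong M,
\]
where $p: B \times W \to B$ is the projection.
\end{lemma}
\begin{proof}
A shift of $M$ can be absorbed by $T$, so we may assume that $M$ is a complex of vector bundles $F^\bullet$
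concentrated in degrees $1,\dots,s$. Put $Q^j = \coker(F^{j-1} \to F^j)$.
For $0 \le i \le s$ let
\[
C_i = (Q^i \to F^{i+1}),
\]
placed in degrees $i$ and $i+1$. This is a quotient complex of $F^\bullet$, and we have a diagram
\begin{equation}\label{zigzag}
C_0 \to Q^1[-1] \leftarrow C_1 \to Q^2[-2] \leftarrow \dots \to Q^s[-s] \leftarrow C_s.
\end{equation}
Taking differences of adjacent arrows we get a sequence of complexes
\[
0 \to F^\bullet \to \bigoplus_{i=0}^s C_i \to \bigoplus_{j=1}^s Q^j[-j] \to 0.
\]
It is exact, since in degree $j$ it reads $0 \to F^j \to F^j \oplus Q^j \to Q^j \to 0$.
Thus $M$ is the homotopy limit of (\ref{zigzag}).

\medskip

We now realize the quiver underlying (\ref{zigzag}) on a tower.
Let $\Sigma$ be the blow-up of $\P^2$ in $s+1$ points with exceptional curves $E_0,\dots,E_s$.
The line bundles $\OO(E_i)$ are exceptional and pairwise orthogonal. Consider the kernel
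\[
M_0 = \bigoplus_{j=1}^s \; \bigoplus_{i \in \{j-1,\,j\}} \OO(E_i) \boxtimes \OO(-E_j)\,[i-j]
\]
on $\Sigma \times \Sigma$. It is concentrated in degrees $0$ and $1$, so Lemma \ref{short}
gives a tower $W$ of dimension $2(4+1)+1 = 11$. On $W$ we have the line bundles
\[
L_i = j_1 \OO(E_i), \;\; 0 \le i \le s, \qquad L'_j = j_2 \OO(E_j), \;\; 1 \le j \le s.
\]
Each of these two families is pairwise orthogonal, $\Hom(L'_j,L_i) \cong 0$, and by (\ref{NM})
\[
\Hom(L_i[i], L'_j[j]) \cong
\begin{cases}
\C, & i \in \{j-1,\,j\}, \\
0, & \text{otherwise.}
\end{cases}
\]
Choose a basis vector $\alpha_{ij}$ in each of the nonzero spaces.

By (\ref{recognition}) the subcategory of $D^b(B \times W)$ generated by all $D^b(B) \boxtimes L_i$ and $D^b(B) \boxtimes L'_j$
is the category of diagrams
\[
U_0 \to V_1 \leftarrow U_1 \to \dots \to V_s \leftarrow U_s
\]
in $D^b(B)$. A diagram with arrows $u_{ij}: U_i \to V_j$ corresponds to the object
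\begin{equation}\label{realization}
\Cone\Bigl( \bigoplus_i U_i \boxtimes L_i[i] \xrightarrow{\;u_{ij} \boxtimes \alpha_{ij}\;} \bigoplus_j V_j \boxtimes L'_j[j] \Bigr).
\end{equation}
Let $T \in D^b(W)$ be the cone of $(\alpha_{ij}): \bigoplus L_i[i] \to \bigoplus L'_j[j]$.
It corresponds to the constant one-dimensional representation of a quiver of type $A$, so it is exceptional.
For $c \in D^b(B)$ the object $c \boxtimes T$ corresponds to the constant diagram with value $c$.

Let $M'$ correspond to the diagram (\ref{zigzag}). Morphisms from a constant diagram are morphisms to the homotopy limit, so
\[
\Hom(c \boxtimes T, M') \cong \Hom(c, M)
\]
functorially in $c$. By adjunction this is the required formula for the direct image.

Finally by (\ref{realization}) we have a triangle
\[
\bigoplus_j Q^j \boxtimes L'_j \to M' \to \bigoplus_i C_i[i+1] \boxtimes L_i.
\]
The complexes $C_i[i+1]$ lie in degrees $-1$ and $0$, and any coherent sheaf on $B$ has a locally free resolution
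of length at most $b$. Hence $M'$ has Tor-amplitude in $[-b-1,0]$ and is represented by a complex
of vector bundles in these degrees.
\end{proof}

\begin{proposition}\label{gluing}
Let $Y_1$, $Y_2$ be towers and let $N$ be any finite bimodule. Then $\Gl(D^b(Y_1),D^b(Y_2);N)$
embeds into $D^b(Y)$ for a tower $Y$ with
\[
\dim Y = 4(\dim Y_1 + \dim Y_2) + 25.
\]
\end{proposition}
\begin{proof}
Write $N = N_M$, put $B = Y_1 \times Y_2$, $b = \dim B$, and take $W$, $T$, $M'$ from Lemma \ref{folding}.
Apply Lemma \ref{short} to the towers $Y_1 \times W$ and $Y_2$ and the kernel $M'[-b-1]$, with $k = b+1$.
We get a tower $Y$ of dimension
\[
2\bigl((b+11)+(b+1)\bigr)+1 = 4b+25
\]
and embeddings $j_1$, $j_2$. Since $T$ is exceptional, $c_1 \mapsto j_1(c_1 \boxtimes T)$ is an embedding of $D^b(Y_1)$.
There are no morphisms to its image from the image of $j_2$, and by the projection formula
\[
\Hom\bigl(j_1(c_1 \boxtimes T),\, j_2(c_2)[b+1]\bigr) \cong N_{M'}(c_1 \boxtimes T, c_2) \cong N_M(c_1,c_2).
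\]
It remains to use (\ref{recognition}).
\end{proof}

\section{Hosts with full exceptional collections}

\subsection{Diagonal dimension and decomposable diagonals}

We call an endofunctor of $\AA$ \emph{elementary} if it factors through $\Perf(\C)$, that is, if it has the form
$a \mapsto \Hom(F,a) \otimes G$ for some $F, G \in \AA$.
We say that $K \in \Fun(\AA,\AA)$ has \emph{length at most $m$} if there is a sequence of morphisms
\[
0 = K_0 \to K_1 \to \dots \to K_m = K
\]
with elementary cones. By the octahedral axiom length is subadditive in triangles.
It does not increase under composition with arbitrary functors on either side.

The \emph{diagonal dimension} $d(\AA)$ is the least $d \ge 0$ such that $\id_\AA$ is a direct summand of a functor
of length at most $d+1$. This is a restatement of the definition in \cite{BF}.
It is finite because $\AA$ is smooth.
We say that $\AA$ has \emph{decomposable diagonal} if the class of $\id_\AA$ in $K_0(\Fun(\AA,\AA))$
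lies in the image of $K_0(\AA^{op}) \otimes K_0(\AA)$, that is, in the subgroup generated by elementary functors.

The next lemma is well known.

\begin{lemma}\label{diagonal}
1. If $\AA$ embeds into a category with a full exceptional collection of length $m \ge 1$, then $\AA$ has decomposable diagonal,
$d(\AA) + 1 \le m$ and $\rk K_0(\AA) \le m$.

2. If $\AA$ embeds into $D^b(X)$, where $X$ is smooth and projective of dimension at most $n$, possibly disconnected,
then $d(\AA) \le 2n$.
\end{lemma}
\begin{proof}
Let $i: \AA \to \CC$ be an embedding with right adjoint $i^!$. The operation $K \mapsto i^! K i$
takes $\id_\CC$ to $\id_\AA$ and does not increase length.

If $\CC$ has a full exceptional collection of length $m$, then $\id_\CC$ is filtered by the $m$ projection functors,
which are elementary. Moreover $K_0(\AA)$ is a direct summand of $K_0(\CC) = \Z^m$. This proves the first claim.

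For the second claim choose an ample line bundle $L$ and a resolution $\dots \to P_1 \to P_0 \to \OO_\Delta$ on $X \times X$,
in which $P_l$ is a direct sum of copies of $L^{-m_l} \boxtimes L^{-m_l}$. Each $P_l$ is the kernel of an elementary functor.
For the truncation $P = (P_{2n} \to \dots \to P_0)$ we have a triangle $P \to \OO_\Delta \to R[2n+1]$ with a coherent sheaf $R$.
The last map vanishes, since $\dim (X \times X) \le 2n$. Thus $\OO_\Delta$ is a direct summand of $P$.
\end{proof}

\begin{lemma}\label{rank}
Let $\AA$ have decomposable diagonal. Then $K_0(\AA)$ is free of finite rank $r$, and $[\id_\AA] = [D]$
for a direct sum $D$ of $r$ elementary functors.
\end{lemma}
\begin{proof}
Let $[\id_\AA]$ be the image of $\sum_{l=1}^s x_l \otimes y_l$. Acting on $K_0(\AA)$ we get
$y = \sum_l \chi(x_l,y)\, y_l$ for all $y$. Hence $K_0(\AA)$ is a direct summand of $\Z^s$.
Expressing the $y_l$ in a basis we may assume that $s = r$.
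It remains to note that any element of the Grothendieck group of a triangulated category is the class of an object.
\end{proof}

The definition of $d(\AA)$ allows an arbitrary complementary summand. We show that at the cost of a factor four
this summand can be prescribed.

\begin{proposition}\label{four}
In the notation of Lemma \ref{rank}, the functor $\id_\AA \oplus D[1]$ has length at most $4(d(\AA)+1)$.
\end{proposition}
\begin{proof}
Put $d = d(\AA)$. By \cite{Th}, Lemma 2.4, if two objects $A$, $A'$ of an essentially small triangulated category have the same class in $K_0$,
then there are objects $U$, $V$, $W$ and triangles $U \to A \oplus V \to W$ and $U \to A' \oplus V \to W$.
Thus in $\Fun(\AA,\AA)$ we have triangles
\begin{equation}\label{heller}
U \to \id_\AA \oplus V \to W, \qquad U \to D \oplus V \to W.
\end{equation}

Let $\id_\AA$ be a direct summand of a functor $P$ of length at most $d+1$. Then
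\[
U \circ P \cong U \oplus U', \qquad W \circ P \cong W \oplus W'
\]
have length at most $d+1$. Add the split triangle $U' \to U' \oplus W' \to W'$ to both triangles (\ref{heller}).
We find that for $V' = V \oplus U' \oplus W'$ both $\id_\AA \oplus V'$ and $D \oplus V'$ have length at most $2(d+1)$.
The cone of
\[
0 \oplus 1_{V'}: D \oplus V' \to \id_\AA \oplus V'
\]
is $\id_\AA \oplus D[1]$, and the claim follows.
\end{proof}

\subsection{Retracts and hosts}

Together with Lemma \ref{cones}, Proposition \ref{four} gives a factorization $\id_\AA \cong \Psi\Phi$ through a small category.
The functor $\Phi$ need not be fully faithful, but one more gluing corrects this.

\begin{proposition}\label{retract}
If $\id_\AA$ factors through $\CC$, then $\AA$ embeds into $\Gl(\CC,\CC;N)$ for a finite bimodule $N$.
\end{proposition}
\begin{proof}
We first make the factorization strict, using the model structure on DG categories \cite{Tab}, in which all objects are fibrant.
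Isomorphism classes of quasi-functors are the morphisms in its homotopy category \cite{To}.
Choose cofibrant models of $\AA$ and $\CC$, so that $\Phi$ and $\Psi$ are represented by DG functors.
Replacing $\CC$ by a quasi-equivalent DG category we may assume that $\Psi$ is a fibration; in particular it is surjective
on complexes of morphisms. Lifting a homotopy between $\Psi\Phi$ and $\id_\AA$ along $\Psi$, we may assume that $\Psi\Phi = \id_\AA$.

Put $e = \Phi\Psi$, so that $\Psi e = \Psi$ and $e \Phi = \Phi$. Define
\[
N(c,c') = \{ (u,v) \in \Hom(c,c') \oplus \Hom(ec,c') \; : \; \Psi(u) = \Psi(v) \},
\]
with the bimodule structure $y \cdot (u,v) \cdot x = (yux,\, y v\, e(x))$.
This is the kernel of a surjective morphism onto $\Hom(\Psi c,\Psi c')$, so $N$ is finite.

For $a \in \AA$ let $\mu_a = (1,1) \in N(\Phi a,\Phi a)$. These elements commute with the morphisms coming from $\AA$, so we have a DG functor
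\[
J: \AA \to \Gl(\CC,\CC;N), \qquad J(a) = (\Phi a, \Phi a, \mu_a),
\]
which acts on morphisms by $\Phi$ in both components.
Put $H = \Hom(\Phi a,\Phi a')$. For the objects $J(a)$, $J(a')$ the map (\ref{homGl}) is
\[
H \oplus H \to N(\Phi a,\Phi a'), \qquad (x,y) \mapsto (y - x,\; y - e(x)).
\]
It is surjective. Indeed if $\Psi(u) = \Psi(v)$, then $e(v-u) = 0$, so $(v-u,\,v)$ is mapped to $(u,v)$.
Its kernel consists of the pairs $(x,x)$ with $x = e(x)$, and $\Phi$ identifies $\Hom(a,a')$ with this kernel.
Therefore $\Hom(a,a') \to \Hom(Ja,Ja')$ is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{main}
Let $\AA$ be a nonzero smooth and proper category with decomposable diagonal, $d = d(\AA)$ and $r = \rk K_0(\AA)$.

1. $\AA$ embeds into a category with a full exceptional collection of length at most
\[
8(d+1) + 2r,
\]
and into none with a full exceptional collection of length less than $\max(d+1,r)$.

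2. $\AA$ embeds into $D^b(Y)$ for a smooth projective rational variety $Y$ with a full exceptional collection of line bundles and
\[
\dim Y \le C(d+1)^3,
\]
where $C$ is an absolute constant; one can take $C = 60000$. It does not embed into the derived category of any
smooth projective variety of dimension less than $d/2$.
\end{theorem}
\begin{proof}
The lower bounds are contained in Lemma \ref{diagonal}. Let $D$ be as in Lemma \ref{rank} and put $K = \id_\AA \oplus D[1]$.
Then
\begin{equation}\label{idcone}
\id_\AA \cong \Cone(D[1] \to K).
\end{equation}
Here $D[1]$ factors through the orthogonal sum of $r$ copies of $\Perf(\C)$, and by Proposition \ref{four}
the functor $K$ has length at most $4(d+1)$.

\medskip

1. A gluing of categories with full exceptional collections of lengths $m_1$ and $m_2$ has one of length $m_1+m_2$.
By Lemma \ref{cones} and induction, a functor of length at most $m$ factors through a category with
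a full exceptional collection of length $m$.
By (\ref{idcone}) this applies to $\id_\AA$ with $m = 4(d+1)+r$.
Proposition \ref{retract} now gives a host of length $2m$.

\medskip

2. For an endofunctor $F$ of $\AA$ let $w(F)$ be the least dimension of a tower through whose derived category $F$ factors.
By Lemma \ref{cones} and Proposition \ref{gluing}
\begin{equation}\label{wcone}
w(\Cone(F_1 \to F_2)) \le 4\bigl(w(F_1) + w(F_2)\bigr) + 25.
\end{equation}
For elementary functors $w = 0$. A functor of length at most $2^{t+1}$ is the cone of a morphism between two functors
of length at most $2^t$. By induction, a functor of length at most $2^t$ satisfies
\[
w \le \frac{25}{7}\,(8^t - 1).
\]
Choosing $t$ with $4(d+1) \le 2^t < 8(d+1)$ we get $w(K) \le 1829\,(d+1)^3$.

Next, $w(D[1]) \le 2$ regardless of $r$, because the blow-up of $\P^2$ in $r$ points carries $r$ pairwise orthogonal
exceptional line bundles. By (\ref{idcone}) and (\ref{wcone}) we have $w(\id_\AA) \le 4 w(K) + 33$.
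Finally by Propositions \ref{retract} and \ref{gluing}, $\AA$ embeds into the derived category of a tower of dimension
\[
8\, w(\id_\AA) + 25 \;\le\; 32\, w(K) + 289 \;\le\; 60000\,(d+1)^3. \qedhere
\]
\end{proof}

\begin{remark}
We have made no attempt to optimize $C$. The Picard number of $Y$ is not bounded in terms of $d$, and cannot be,
since $\rk K_0(Y) \ge r$.
\end{remark}

\subsection{Phantoms and surfaces with $p_g = q = 0$}

By Lemma \ref{diagonal}(2), Theorem \ref{main} has the following consequence for varieties.

\begin{corollary}\label{varieties}
Let $X$ be a smooth projective variety of dimension $n$ such that $[\OO_\Delta]$ lies in the image of
$K_0(X) \otimes K_0(X) \to K_0(X \times X)$.
Then $D^b(X)$ embeds into a category with a full exceptional collection of length at most $16n + 8 + 2 \rk K_0(X)$,
and into the derived category of a tower of dimension at most $C(2n+1)^3$.
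\end{corollary}

A nonzero admissible subcategory of $D^b(X)$ is a \emph{universal phantom} if its $K$-motive vanishes, that is,
if the kernel of its projection functor has zero class in $K_0(X \times X)$ \cite{GO}.
The phantoms of \cite{GO} and \cite{Kr} are universal.

\begin{corollary}\label{phantoms}
Let $\AA_1,\dots,\AA_s$ be universal phantoms on smooth projective varieties of dimension at most $n$.
Their orthogonal sum embeds into a category with a full exceptional collection of length at most $16n+8$,
and into the derived category of a tower of dimension at most $C(2n+1)^3$.
\end{corollary}
\begin{proof}
The orthogonal sum $\AA$ is a universal phantom on the disjoint union $X$ of the given varieties, so $d(\AA) \le 2n$
by Lemma \ref{diagonal}(2). Let $i: \AA \to D^b(X)$ be the embedding.
Applying $K \mapsto i^! K i$ to the projection functor we get $[\id_\AA] = 0$.
Thus $\AA$ has decomposable diagonal and $K_0(\AA) = 0$, and Theorem \ref{main} applies with $r = 0$.
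\end{proof}

\begin{theorem}\label{surfaces}
Let $S$ be a smooth connected projective surface with $p_g = q = 0$ and $CH_0(S) = \Z$. The following conditions are equivalent:

1. $H_1(S,\Z) = 0$.

2. $D^b(S)$ embeds into a category with a full exceptional collection.

3. $D^b(S)$ embeds into a category with a full exceptional collection of length at most $2b_2(S) + 44$.

4. $D^b(S)$ embeds into the derived category of a smooth projective rational variety of dimension at most $125\,C$
with a full exceptional collection of line bundles.
\end{theorem}
\begin{proof}
By \cite{GS}, Section 2.3, the assumption on $CH_0(S)$ implies $K_0(S) \cong \Z^2 \oplus \Pic(S)$.
Since $p_g = q = 0$, we have $\Pic(S) = H^2(S,\Z)$, and its torsion subgroup is isomorphic to the finite group $H_1(S,\Z)$.
Each of the conditions 3 and 4 implies 2. Condition 2 forces $K_0(S)$ to be torsion-free, and so implies 1.

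Assume that $H_1(S,\Z) = 0$. By \cite{GO}, Section 2, a surface with $p_g = q = 0$, $CH_0 = \Z$ and torsion-free Picard group
has integral Chow motive equal to a direct sum of Lefschetz motives.
Hence the diagonal is a sum $\sum_l \alpha_l \times \beta_l$ in $CH_*(S \times S)$, and any $\gamma \in CH_*(S \times S)$ satisfies
\[
\gamma = \gamma \circ \Delta = \sum_l \alpha_l \times \gamma_*(\beta_l).
\]
The Chow groups surject onto the graded pieces of the topological filtration on $K_0(S \times S)$, and the class of a product
of subvarieties $Z \times Z'$ goes to the class of $\OO_Z \boxtimes \OO_{Z'}$.
It follows that $K_0(S \times S)$ is generated by external products.
Now 3 and 4 follow from Corollary \ref{varieties} with $n = 2$ and $\rk K_0(S) = b_2(S) + 2$.
\end{proof}

The assumption $CH_0(S) = \Z$ is Bloch's conjecture for $S$.
It is known for surfaces that are not of general type \cite{BKL}; a proof in general has been announced in \cite{OA}, and we do not use it.
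For example, Dolgachev surfaces with coprime multiplicities are simply connected and have $b_2 = 10$.
So each of them has a host of length at most $64$, whatever the multiplicities are.

\begin{remark}
The quasi-phantoms $\AA_1$, $\AA_2$ of the Beauville surface have Grothendieck group $(\Z/5)^2$ \cite{GS},
so they have no host. Let $\AA'$ be the quasi-phantom of a Burniat surface \cite{AO}, whose Grothendieck group is a $2$-group.
Then $\AA_i \boxtimes \AA'$ is a universal phantom on a fourfold \cite{GO},
and by Corollary \ref{phantoms} it has a host of length at most $72$.
\end{remark}

\end{document}
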